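\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Pd}{(\mathbb{P}^4)^*}
\newcommand{\Pt}{\tilde{\mathbb{P}}}
\newcommand{\Ph}{\hat{\mathbb{P}}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Bl}{\textup{Bl}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Limits of Lines and the Abel--Jacobi Map]{Limits of Lines and the Topological Abel--Jacobi Map of a Cubic Threefold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
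The roots on the smooth hyperplane sections of a cubic threefold form a covering space of degree 72. Y.~Zhang studied the boundary of its Stein compactifications and the extension of the topological Abel--Jacobi map to them. We give short proofs of his main results by following the 27 lines to the boundary. One of his assertions needs correction: if there are Eckardt points, the map does not extend after the ordinary blow-up of the dual projective space. We determine where it fails and show that it extends after one further blow-up.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X\subseteq\PP^4$ be a smooth complex cubic threefold, with intermediate Jacobian $J$ and theta divisor $\Theta$. Write $X_t$ for the hyperplane section at $t\in\Pd$, and $U\subseteq\Pd$ for the locus where $X_t$ is smooth. A smooth section carries 72 \emph{roots}, or primitive vanishing cycles. These are the classes $\alpha\in H^2(X_t,\Z)$ with $\alpha^2=-2$ that are orthogonal to the hyperplane class $h$. They form a covering space $\pi:\T_v\to U$. Since roots are algebraic classes, the topological Abel--Jacobi map of \cite{Zhao,ZhTAJ} restricts to Griffiths' map
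$$\Psi:\T_v\to J.$$

Let $Z$ be a projective variety with a birational morphism to $\Pd$ that is an isomorphism over $U$. The \emph{Stein compactification} $\T_Z$ is the normalization of $Z$ in the function field of $\T_v$. It is finite over $Z$. Zhang \cite{Zh} raised the following problem.

\begin{question}\label{Q}
Can $Z$ be chosen so that $\Psi$ extends to $\T_Z$, and what do the boundary points of $\T_Z$ represent?
\end{question}

His answer consists of two theorems, \cite[Theorems 1.7 and 1.9]{Zh}, according to whether $X$ has an \emph{Eckardt point}, that is, the vertex of a hyperplane section which is a cone.

\subsection{Cubic Threefolds without Eckardt Points}
Write $\bar\T_v$ for $\T_Z$ when $Z=\Pd$. We reprove the first theorem in full.

\begin{theorem}[{\cite[Theorem 1.7]{Zh}}]\label{ThmA}
Suppose $X$ has no Eckardt point, as is the case for general $X$.
\begin{itemize}
\item[(1)] $\bar\T_v\cong\Bl_0\Theta$.
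\item[(2)] The fiber of $\bar\T_v$ over $t_0\in\Pd$ is in bijection with the set of orbits of $W_e$ on the 72 roots of the minimal resolution of $X_{t_0}$. Here $W_e$ is generated by the reflections in the $(-2)$-curves.
\item[(3)] $\Psi$ extends to a morphism $\bar\T_v\to J$.
\end{itemize}
Part (2) holds for every smooth $X$, provided that $X_{t_0}$ is not a cone.
\end{theorem}

\subsection{Cubic Threefolds with Eckardt Points}
Let $\Pt$ be the blow-up of $\Pd$ at the finitely many points $t_0$ for which $X_{t_0}$ is a cone. Suppose such a cone has vertex $p$ and base a plane cubic $E$, and let $P\cong\PP^3$ be the exceptional divisor over $t_0$. The pencils of hyperplanes through $p$ form a plane $\Pi\subseteq P$. Regard the divisor $2\Pi$ of $P$ as a closed subscheme of $\Pt$, and let
$$\Ph\to\Pt$$
be the blow-up of these double planes. It is an isomorphism away from the planes $\Pi$, and the strict transform of $P$ is isomorphic to $P$. Write $\tilde\T_v$ and $\hat\T_v$ for the Stein compactifications over $\Pt$ and $\Ph$.

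\begin{theorem}\label{ThmB}
Let $X$ be a smooth cubic threefold with Eckardt points.
\begin{itemize}
\item[(1)] Both $\tilde\T_v$ and $\hat\T_v$ are birational to $\Bl_0\Theta$.
\item[(2)] The pencil given by any $z\in P\setminus\Pi$ has as its semistable limit the cyclic triple cover $S_{\lim}$ of $\PP^2$ branched along $E$. The fiber of $\tilde\T_v$, or of $\hat\T_v$, over $z$ consists of 24 points, which are the orbits of the covering group $\Z/3$ on the roots of $S_{\lim}$.
\item[(3)] $\Psi$ extends to a morphism $\hat\T_v\to\Bl_0\Theta\subseteq\Bl_0J$. In particular, it extends to the part of $\tilde\T_v$ lying over the complement of the planes $\Pi$.
\item[(4)] Over every point of $\Pi$ there is a point at which $\Psi:\tilde\T_v\dashrightarrow J$ is not regular.
\end{itemize}
\end{theorem}

Parts (1) and (2) contain \cite[Theorem 1.9(1),(2)]{Zh}. The remaining assertion, \cite[Theorem 1.9(3)]{Zh}, says that $\Psi$ extends to all of $\tilde\T_v$. \emph{We do not prove that assertion: by part (4), it is false whenever $X$ has an Eckardt point.} Remark \ref{RemGap} locates the gap in its proof. All three conclusions of that theorem hold with $\Ph$ in place of $\Pt$, so Question \ref{Q} still has a positive answer for every smooth cubic threefold.

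\subsection{Method and Earlier Work}
The proofs rest on three observations.
\begin{itemize}
\item $\Psi$ extends over a point of $Z$ exactly when the 27 lines have finitely many limits there. This replaces the Hilbert scheme of pairs of skew lines \cite{ZhSkew} used in \cite{Zh}.
\item The local monodromy group is determined by its orbits on the 27 lines, and these orbits are the lines of the singular section. This replaces the study of Milnor fibers and their bases of vanishing cycles.
\item One rescaling of coordinates displays all the limits at a cone. This replaces semistable reduction and the contraction of an extremal ray.
\end{itemize}
As in \cite{Zh}, we take as known the description of $\Theta$ by Clemens--Griffiths and Beauville, the classification of cubic surfaces, the Picard--Lefschetz formula, and simultaneous resolution. We need the last only over a disk. No result of \cite{Zh} or \cite{ZhSkew} is used.

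Several ideas come from elsewhere. The degree count in Lemma \ref{LemBir} appears in \cite[Remark 2.3]{BBF} and in \cite{Zh}. Cheng \cite[\S\S1.2--1.3]{Ch} used the smooth incidence variety of lines and hyperplanes to find the monodromy at a one-nodal section, and proved a form of Lemma \ref{LemRoot} to find the global monodromy. Section \ref{SecADE} adapts these two ideas to an arbitrary singular section. Classes of lines modulo $(-2)$-curves are discussed in \cite[\S3]{AKP}, and the set of $W_e$-orbits of roots comes from \cite{LLSvS}. The normal form at an Eckardt point is classical (see \cite{CMZ}). Our rescaling is the usual $\C^*$-action on deformations of a cone, studied by Pinkham \cite{Pi} and Looijenga \cite{Lo}.

\subsection*{Outline}
Section \ref{SecPre} collects the standard facts. Section \ref{SecComp} proves the extension criterion and Theorem \ref{ThmA}(1),(3). Section \ref{SecADE} proves Theorem \ref{ThmA}(2), and Section \ref{SecEck} proves Theorem \ref{ThmB}.

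\section{Preliminaries}\label{SecPre}

Limits are taken in the classical topology.

\subsection{Cubic Surfaces}
We use the following facts from \cite[Chapters 8 and 9]{Do} and \cite{BW}. A cubic surface with isolated singularities either is a cone over a smooth plane cubic, or has only ADE singularities and finitely many lines. In the second case its minimal resolution is rational. On a smooth cubic surface the roots form a system of type $E_6$. The difference $L-M$ of two skew lines is a root, and each root arises from exactly six ordered pairs. The reflection $r_\alpha(\beta)=\beta+(\beta\cdot\alpha)\alpha$ in $\alpha=L-M$ exchanges $L$ and $M$.

Any line is the class $e_1$ for a suitable presentation of the surface as a blow-up of $\PP^2$. With $h=3e_0-e_1-\dots-e_6$ we have
\begin{equation}\label{EqFour}
3e_1-h=(e_1+e_2+e_3-e_0)+(e_1+e_4+e_5-e_0)+(e_1+e_2+e_6-e_0)+(e_1-e_2).
\end{equation}
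Thus $3L-h$ is a sum of four roots for every line $L$.

\begin{lemma}[{cf.\ \cite[Proposition 1.17]{Ch}}]\label{LemRoot}
Let $G$ be a subgroup of $W(E_6)$, and let $R_G$ be the set of roots $\delta$ with $r_\delta\in G$. Every root in the lattice spanned by $R_G$ belongs to $R_G$.
\end{lemma}
\begin{proof}
Write the root as $\delta_1+\dots+\delta_k$ with $\delta_i\in R_G=-R_G$ and $k$ minimal. Then $-2=-2k+2\sum_{i<j}\delta_i\cdot\delta_j$. If $k>1$, some $\delta_i\cdot\delta_j$ is positive. Then $\delta_i+\delta_j$ is either $0$ or $r_{\delta_i}(\delta_j)\in R_G$, contradicting minimality.
\end{proof}

\subsection{Hyperplane Sections}
The Gauss map of a smooth cubic is finite, because it is given by quadrics with no common zero. So every $X_t$ has isolated singularities. Only finitely many sections are cones \cite[\S8]{CG}. For general $X$ none is: the pairs consisting of a hyperplane and a point on it form a variety of dimension 7, while a triple point on a cubic surface imposes 10 linear conditions.

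\subsection{The Theta Divisor}
Let $F$ be the variety of lines on $X$, and $\varphi:F\to J$ the Abel--Jacobi map with respect to a base line.

\begin{theorem}[Clemens--Griffiths \cite{CG}, Beauville \cite{Be}]\label{ThmCG}
$F$ is a smooth irreducible projective surface and $\varphi$ is an embedding. The map $(L,M)\mapsto\varphi(L)-\varphi(M)$ has degree 6 from $F\times F$ onto $\Theta$. Under the natural identification $\PP(T_0J)=\PP^4$, the tangent hyperplane to $\Theta$ at the image of a general pair $(L,M)$ is the span of $L$ and $M$. The only singular point of $\Theta$ is $0$, and its projectivized tangent cone is $X$.
\end{theorem}

\begin{lemma}\label{LemGauss}
$\Bl_0\Theta$ is smooth. The Gauss map of $\Theta$ extends to a morphism $\gamma:\Bl_0\Theta\to\Pd$ that is finite on the exceptional divisor.
\end{lemma}
\begin{proof}
In linear coordinates at $0\in J$, let $\theta=\theta_3+\theta_4+\cdots$ be an equation of $\Theta$. In a chart $(r,\xi)\mapsto r\xi$ of the blow-up, $\Bl_0\Theta$ has equation $\theta_3(\xi)+O(r)=0$, and the Gauss map is $[d\theta_3(\xi)+O(r)]$. All the claims follow because $\theta_3$ defines a smooth cubic.
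\end{proof}

\begin{lemma}\label{LemBir}
$\T_v$ is irreducible, and $\Psi$ is a birational morphism from $\T_v$ to $\Theta\setminus\{0\}\subseteq\Bl_0\Theta$ with $\gamma\circ\Psi=\pi$.
\end{lemma}
\begin{proof}
The skew pairs whose span lies in $U$ form a dense open subset of $F\times F$. This subset is an \'etale cover of $\T_v$ of degree 6, and
\begin{equation}\label{EqPsi}
\Psi(L-M)=\varphi(L)-\varphi(M)\neq0.
\end{equation}
The right side has degree 6 over $\Theta$, so $\Psi$ has degree one. The identity $\gamma\circ\Psi=\pi$ holds at a general point by Theorem \ref{ThmCG}, and hence everywhere.
\end{proof}

\subsection{Normal Varieties}
We use normality in two ways. First, a rational map from a normal variety to a projective variety is regular at any point where it has only finitely many limit values. This is Zariski's main theorem, applied to the closure of the graph. Second, fibers are computed by local monodromy.

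\begin{lemma}\label{LemOrbit}
Let $g:Y\to Z$ be a proper morphism from an irreducible normal variety, which is a finite covering over $U$. Let $V$ be a sufficiently small ball around a smooth point $z\in Z$, and let $t\in V\cap U$. Each connected component of $g^{-1}(V)$ contains exactly one orbit of $\pi_1(V\cap U,t)$ on $g^{-1}(t)$ and exactly one connected component of $g^{-1}(z)$.
\end{lemma}
\begin{proof}
Let $C$ be such a component. By normality its dense open subset $C\cap g^{-1}(U)$ is connected, so it contains exactly one orbit. The set $g(C)$ is closed in $V$ and contains $V\cap U$, so $C$ meets $g^{-1}(z)$. By properness, distinct components of $g^{-1}(z)$ lie in distinct components of $g^{-1}(V)$ when $V$ is small.
\end{proof}

\section{Compactification and Limits of Lines}\label{SecComp}

\begin{definition}
For $z\in Z$, let $\Lambda(z)\subseteq F$ be the set of limits of sequences of lines $L_n\subseteq X_{t_n}$, where $t_n\in U$ and $t_n\to z$ in $Z$.
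\end{definition}

If $z$ lies over $t_0\in\Pd$, these limits are lines of $X_{t_0}$. Thus $\Lambda(z)$ is finite whenever $X_{t_0}$ is not a cone.

\begin{proposition}\label{PropCrit}
For $z\in Z$ the following are equivalent.
\begin{itemize}
\item[(i)] $\Lambda(z)$ is finite.
\item[(ii)] $\Psi:\T_Z\dashrightarrow\Bl_0\Theta$ is regular at every point over $z$.
\item[(iii)] $\Psi:\T_Z\dashrightarrow J$ is regular at every point over $z$.
\end{itemize}
\end{proposition}
\begin{proof}
Assume (i), and consider the limit values of $\Psi$ in $\Bl_0\Theta$ at a point over $z$. By \eqref{EqPsi} and the compactness of $F$, their images in $\Theta$ lie in the finite set $\varphi(\Lambda(z))-\varphi(\Lambda(z))$. They also lie in a single fiber of $\gamma$, so only finitely many are on the exceptional divisor. There are therefore finitely many limit values, and (ii) follows. Clearly (ii) implies (iii).

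Assume (iii), and let $\Sigma\subseteq J$ be the finite set of values of $\Psi$ over $z$. Let $L=\lim L_n\in\Lambda(z)$. The Abel--Jacobi image of $3L_n-h$ is $3\varphi(L_n)-c_0$, where $c_0$ is a constant because all plane sections of $X$ are rationally equivalent. By \eqref{EqFour}, $3L_n-h$ is a sum of four roots. Along a subsequence, each of the four converges in $\T_Z$ to a point over $z$. Hence $3\varphi(L)-c_0\in\Sigma+\Sigma+\Sigma+\Sigma$, which leaves finitely many possibilities for $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmA}(1) and (3)]
No section is a cone, so Proposition \ref{PropCrit} gives a morphism $\Psi:\bar\T_v\to\Bl_0\Theta$. This proves (3). The morphism is birational by Lemma \ref{LemBir}, and finite because $\gamma\circ\Psi$ is finite. Its target is smooth, so it is an isomorphism.
\end{proof}

\section{Boundary Points over ADE Sections}\label{SecADE}

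Let $X$ be any smooth cubic threefold. Fix $t_0\in\Pd$, a small ball $V$ around it, and $t\in V\cap U$. Let $G$ be the image of $\pi_1(V\cap U,t)$ in $\operatorname{Aut}H^2(X_t,\Z)$. By Lemma \ref{LemOrbit}, the fiber of $\bar\T_v$ over $t_0$ is the set of $G$-orbits of roots. So our task is to find $G$.

\subsection{Monodromy of the Lines}
Since $V$ is simply connected, $\pi_1(V\cap U,t)$ is generated by meridians around general points of the dual hypersurface. These points correspond to sections with a single node. By the Picard--Lefschetz formula \cite[Chapters 2 and 3]{Vo}, $G$ is therefore generated by reflections in roots.

\begin{lemma}\label{LemRefl}
Two skew lines $L,M\subseteq X_t$ lie in the same $G$-orbit if and only if $r_{L-M}\in G$.
\end{lemma}
\begin{proof}
The reflection $r_{L-M}$ sends $L$ to $M$. Conversely, suppose $M=gL$ with $g\in G$. Then $g$ is a product of reflections $r_\delta$ with $\delta\in R_G$, and each of these changes a class by a multiple of $\delta$. So $L-M$ lies in the lattice spanned by $R_G$, and Lemma \ref{LemRoot} applies.
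\end{proof}

The incidence variety
$$I=\{(L,t')\in F\times\Pd : L\subseteq X_{t'}\}$$
is a $\PP^2$-bundle over $F$. It is thus smooth and irreducible, and Lemma \ref{LemOrbit} applies to $I\to\Pd$.

\subsection{The Local Monodromy Group}
Suppose now that $X_{t_0}$ is not a cone. Let $\tilde S$ be its minimal resolution, and let $Q_e\subseteq H^2(\tilde S,\Z)=\operatorname{Pic}\tilde S$ be spanned by the $(-2)$-curves. Choose a small disk in $V$ centered at $t_0$ whose other points lie in $U$, and take $t$ on it.

After a finite base change, a family of surfaces over a disk whose only singularities are ADE points of the central fiber has a simultaneous minimal resolution \cite[Theorem 4.28]{KM}. In our case this is a smooth proper family with central fiber $\tilde S$. It identifies $H^2(X_t,\Z)$ with $H^2(\tilde S,\Z)$, preserving $h$ and the intersection form. Theorem \ref{ThmA}(2) follows from the next statement.

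\begin{proposition}\label{PropG}
Under this identification, $G=W_e$.
\end{proposition}
\begin{proof}
Over the new disk each line $L\subseteq X_t$ moves in a family, with a limit line $L_0\subseteq X_{t_0}$. The closure of this family in the simultaneous resolution cuts out on $\tilde S$ the strict transform $\tilde L_0$ plus exceptional curves. Hence $L\equiv\tilde L_0\pmod{Q_e}$.

Distinct lines $L_0,M_0$ have distinct classes modulo $Q_e$. Indeed, a general plane section of $X_{t_0}$ is a smooth curve of genus one that misses the singular points. It meets $L_0$ and $M_0$ in two distinct points, and these are not linearly equivalent.

Now write any root as $\alpha=L-M$ with $L,M$ skew. Then
$$\alpha\in Q_e\iff L_0=M_0\iff M\in G\cdot L\iff r_\alpha\in G.$$
We have just proved the first equivalence. The second is Lemma \ref{LemOrbit} for $I$, whose fiber over $t_0$ is the finite set of lines on $X_{t_0}$. The third is Lemma \ref{LemRefl}. So $G$ is generated by the reflections in the roots of $Q_e$. These include the generators of $W_e$, and they all lie in $W_e$ by Lemma \ref{LemRoot}.
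\end{proof}

\section{Extension over the Eckardt Hyperplanes}\label{SecEck}

\subsection{Rescaling the Cone}
Let $X_{t_0}$ be a cone with vertex $p$. Choose coordinates $[u:x:w]$ on $\PP^4$, with $x=(x_1,x_2,x_3)$, so that $p=[1:0:0]$ and $X_{t_0}=\{w=f(x)=0\}$. Here $E=\{f=0\}$ is a smooth plane cubic. As $X$ is smooth at $p$, the monomial $u^2w$ occurs in its equation. Completing the square in $u$ brings that equation to the form
$$f(x)+w\bigl(u^2+q(x,w)\bigr)=0,$$
with $q$ a quadratic form. The hyperplanes near $t_0$ are $w=au+b\cdot x$, where $(a,b)\in\C\times\C^3$. For $s\ne0$, substitute
\begin{equation}\label{EqScale}
a=s^3A,\qquad b=s^2B,\qquad u=v/s,
\end{equation}
and put $\ell=Av+B\cdot x$. Then $w=s^2\ell$, and the hyperplane section becomes the surface
\begin{equation}\label{EqFam}
S(s,A,B):\quad f(x)+v^2\ell+s^2\ell\,q(x,s^2\ell)=0
\end{equation}
in the $\PP^3$ with coordinates $[v:x]$. This equation makes sense at $s=0$, where it defines
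$$S_{A,B}:\quad f(x)+v^2(Av+B\cdot x)=0.$$
The plane $v=0$ cuts $S_{A,B}$ along $E$, so each line of $S_{A,B}$ meets this plane in a single point of $E$. Let $E_{A,B}\subseteq E$ be the set of these points. Rescaling $v$ shows that $E_{\lambda^3A,\lambda^2B}=E_{A,B}$ for $\lambda\in\C^*$.

\begin{lemma}\label{LemScale}
\textup{(i)} If $(A,B)\neq0$, then $S_{A,B}$ has finitely many lines.

\textup{(ii)} Let $(s_n,A_n,B_n)\to(0,A,B)$ with $s_n\ne0$. Suppose that lines $L_n'\subseteq S(s_n,A_n,B_n)$ converge to a line meeting $E$ at $e$. Then the corresponding lines $L_n\subseteq X$ converge to the ruling $\overline{pe}$ of the cone.
\end{lemma}
\begin{proof}
(i) The surface has a smooth plane section, so its singularities are isolated and lie off $v=0$. Suppose it is a cone with vertex $[1:x_0]$. Then $f(x)+B\cdot x+A=f(x-x_0)$. The quadratic terms give $x_0\cdot\nabla f\equiv0$, so $x_0=0$ since $E$ is smooth. Hence $(A,B)=0$.

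(ii) For large $n$, the line $L_n'$ is spanned by points $[1:y_n]$ and $[0:e_n]$, with $y_n$ and $e_n$ converging in $\C^3$ and $\lim e_n$ representing $e$. In the original coordinates these points are
$$[1:s_ny_n:s_n^3(A_n+B_n\cdot y_n)]\quad\text{and}\quad[0:e_n:s_n^2B_n\cdot e_n].$$
They tend to $p$ and $[0:e:0]$.
\end{proof}

\subsection{Proof of Theorem \ref{ThmB}}
Part (1) is Lemma \ref{LemBir}.

\begin{proof}[Proof of (2)]
Near $z\in P\setminus\Pi$, the space $\Pt$ has coordinates $(a,\beta)$ with $b=a\beta$ and $P=\{a=0\}$. On the triple cover $a=s^3$, the hyperplane sections extend to the family $S(s,1,s\beta)$. Its fiber at $s=0$ is the smooth surface
$$S_{\lim}=\{f(x)+v^3=0\}.$$
So the family is smooth near $z$, and $S_{\lim}$ is the semistable limit. It also follows that $U$ is the complement of $P$ near $z$, so the local fundamental group is generated by one loop around $P$.

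Let $\omega=e^{2\pi i/3}$. The map $(s,v)\mapsto(\omega s,\omega v)$ preserves the family and fixes $u=v/s$. For $s\neq0$ it is therefore the identity on the underlying hyperplane sections. At $s=0$ it is the covering transformation $\sigma:v\mapsto\omega v$ of $S_{\lim}$. Hence the local monodromy group is $\langle\sigma^*\rangle$. Since $S_{\lim}/\sigma=\PP^2$, the invariant part of $H^2(S_{\lim},\mathbb Q)$ is $\mathbb Qh$, and no root is fixed. There are thus $72/3=24$ orbits, and they form the fiber over $z$ by Lemma \ref{LemOrbit}.
\end{proof}

\begin{proof}[Proof of (3)]
Pull back the ideal $(a^2,b_1^3,b_2^3,b_3^3)$ to $\Pt$. On the chart used above it is $(a^2)$. On the chart where $P=\{b_i=0\}$ and $a=a'b_i$, it is $b_i^2\cdot(a'^2,b_i)$, and $(a'^2,b_i)$ is the ideal of $2\Pi$. So the ideal becomes invertible on $\Ph$, and
$$\kappa=[a^2:b_1^3:b_2^3:b_3^3]$$
is regular at every $z\in\Ph$ over $t_0$. By Proposition \ref{PropCrit}, it is enough to show that $\Lambda(z)$ is finite for such $z$.

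Let $L=\lim L_n\in\Lambda(z)$, with $L_n\subseteq X_{t_n}$. Write $t_n=(s_n^3A_n,s_n^2B_n)$, where $s_n>0$ and $(A_n,B_n)$ has maximum norm one. Then $s_n\to0$. Along a subsequence, $(A_n,B_n)$ converges to some $(A,B)\ne0$, and the rescaled lines $L_n'$ converge. By Lemma \ref{LemScale}, $L=\overline{pe}$ with $e$ in the finite set $E_{A,B}$. Moreover,
$$[A^2:B_1^3:B_2^3:B_3^3]=\kappa(z).$$
This equation has finitely many solutions up to $(A,B)\mapsto(\lambda^3A,\lambda^2B)$. So only finitely many sets $E_{A,B}$ occur, and $\Lambda(z)$ is finite.
\end{proof}

\begin{proof}[Proof of (4)]
Let $z=[0:B]\in\Pi\subseteq\Pt$. We show that $\overline{pe}\in\Lambda(z)$ for every $e\in E$ that is not a flex. Proposition \ref{PropCrit} then gives the result.

Represent $e$ by a vector, and let the vector $y_0$ represent the other point where the tangent line at $e$ meets $E$. Then $f(vy_0+\lambda e)=cv^2\lambda$ with $c\neq0$. So some multiple $y$ of $y_0$, possibly zero, satisfies
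$$f(vy+\lambda e)=-(B\cdot e)\,v^2\lambda.$$
Put $A=-B\cdot y$. The line $L'=\{[v:vy+\lambda e]\}$ then lies on $S_{A,B}$ and meets $E$ at $e$.

The variety of lines in the fibers of \eqref{EqFam} is locally defined by four equations in $\C^5\times\operatorname{Gr}(2,4)$, so its components have dimension at least 5. Its fiber over $(0,A,B)$ is finite by Lemma \ref{LemScale}(i). A component through $L'$ therefore dominates $\C^5$. Hence $L'$ is a limit of lines $L_n'\subseteq S(s_n,A_n,B_n)$, where $(s_n,A_n,B_n)\to(0,A,B)$, $s_n\neq0$, and $t_n=(s_n^3A_n,s_n^2B_n)\in U$. The direction of $t_n$ is $[s_nA_n:B_n]$, so $t_n\to z$ in $\Pt$. By Lemma \ref{LemScale}(ii), $\overline{pe}\in\Lambda(z)$.
\end{proof}

\subsection{The Contracted Elliptic Curves}
The same tools recover \cite[Theorem 3.4]{Zh}. We regard $E$ as the curve of rulings in $F$. Then $\varphi(E)$ is a translate of the elliptic curve $E_0=\varphi(E)-\varphi(E)\subseteq\Theta$.

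\begin{corollary}\label{CorE}
The inverse of $\Psi$ is a morphism $\Bl_0\Theta\to\bar\T_v$, which is an isomorphism over the sections that are not cones. If $X_{t_0}$ is a cone, then $\bar\T_v$ has one point over $t_0$, and its preimage is the strict transform of $E_0$.
\end{corollary}
\begin{proof}
As $\Bl_0\Theta$ is normal and birational to $\T_v$, the map $\gamma$ factors through the normalization $\bar\T_v$. Away from the cones, Proposition \ref{PropCrit} provides an inverse.

The fiber of $I$ over $t_0$ is the connected curve $E$, so $G$ is transitive on the lines by Lemma \ref{LemOrbit}. By Lemma \ref{LemRefl}, $G=W(E_6)$, which is transitive on the roots. So $\bar\T_v$ has one point over $t_0$, and $\gamma^{-1}(t_0)$ is connected by Zariski's main theorem. Since $I$ is irreducible, $\Lambda(t_0)=E$. Thus $\Psi$ is not regular over $t_0$, and $\gamma^{-1}(t_0)$ is infinite. Its points are limit values of $\Psi$, so by \eqref{EqPsi} they map into $E_0$. Only finitely many lie on the exceptional divisor. Being connected, $\gamma^{-1}(t_0)$ is the strict transform of $E_0$.
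\end{proof}

\begin{remark}\label{RemGap}
The proof of \cite[Proposition 5.9]{Zh} asserts that the closure of $\T_v$ in $\Bl_0\Theta\times\Pt$ is finite over $\Pt$, but it computes a fiber using only limits along a pencil. All the arcs $(a,b)=(s^3A,s^2B)$, with $B\neq0$ fixed and $A\in\C$ arbitrary, reach the same point of $\Pi$, and the limiting lines move with $A$.

The failure can also be seen without the lines constructed in the proof of (4). Suppose $\Psi:\tilde\T_v\to J$ were a morphism, and let $D$ be the preimage of $P$. Each component of $D$ has dimension three and is finite over $P$, so it dominates $P$. On $P\setminus\Pi$ we have $\kappa=[1:0:0:0]$, so all the limiting lines there are rulings over the single finite set $E_{1,0}$. Hence $\Psi(D)$ would be finite. But $\Psi(D)$ would contain every limit value of $\Psi$ over $t_0$, and by Corollary \ref{CorE} these fill the curve $E_0$.
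\end{remark}

\begin{thebibliography}{99}

\bibitem{AKP} M.~Artebani, R.~Kloosterman and M.~Pacini, \emph{A new model for the theta divisor of the cubic threefold}, arXiv:math/0403245.

\bibitem{BBF} A.~Bayer, S.~Beentjes, S.~Feyzbakhsh, G.~Hein, D.~Martinelli, F.~Rezaee and B.~Schmidt, \emph{The desingularization of the theta divisor of a cubic threefold as a moduli space}, arXiv:2011.12240.

\bibitem{Be} A.~Beauville, \emph{Les singularit\'es du diviseur $\Theta$ de la jacobienne interm\'ediaire de l'hypersurface cubique dans $\PP^4$}, in Algebraic Threefolds, Lecture Notes in Math. 947, Springer, 1982, 190--208.

\bibitem{BW} J.~W.~Bruce and C.~T.~C.~Wall, \emph{On the classification of cubic surfaces}, J. London Math. Soc. (2) 19 (1979), 245--256.

\bibitem{CMZ} S.~Casalaina-Martin and Z.~Zhang, \emph{The moduli space of cubic surface pairs via the intermediate Jacobians of Eckardt cubic threefolds}, arXiv:2002.09861.

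\bibitem{Ch} Y.~Cheng, \emph{Hyperplane sections of hypersurfaces}, arXiv:2001.10983.

\bibitem{CG} C.~H.~Clemens and P.~A.~Griffiths, \emph{The intermediate Jacobian of the cubic threefold}, Ann. of Math. (2) 95 (1972), 281--356.

\bibitem{Do} I.~Dolgachev, \emph{Classical Algebraic Geometry: A Modern View}, Cambridge University Press, 2012.

\bibitem{KM} J.~Koll\'ar and S.~Mori, \emph{Birational Geometry of Algebraic Varieties}, Cambridge University Press, 1998.

\bibitem{LLSvS} C.~Lehn, M.~Lehn, C.~Sorger and D.~van Straten, \emph{Twisted cubics on cubic fourfolds}, J. Reine Angew. Math. 731 (2017), 87--128.

\bibitem{Lo} E.~Looijenga, \emph{On the semi-universal deformation of a simple-elliptic hypersurface singularity II}, Topology 17 (1978), 23--40.

\bibitem{Pi} H.~Pinkham, \emph{Deformations of algebraic varieties with $G_m$ action}, Ast\'erisque 20 (1974).

\bibitem{Vo} C.~Voisin, \emph{Hodge Theory and Complex Algebraic Geometry II}, Cambridge University Press, 2003.

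\bibitem{Zh} Y.~Zhang, \emph{Extension of the topological Abel--Jacobi map for cubic threefolds}, arXiv:2308.15751, version dated January 3, 2024.

\bibitem{ZhSkew} Y.~Zhang, \emph{Hilbert scheme of a pair of skew lines on cubic threefolds}, J. Pure Appl. Algebra 229 (2025), no.~6.

\bibitem{ZhTAJ} Y.~Zhang, \emph{Topological Abel--Jacobi map and mixed Hodge structures}, Math. Res. Lett. 31 (2024), 1215--1247.

\bibitem{Zhao} X.~Zhao, \emph{Topological Abel--Jacobi mapping and Jacobi inversion}, Ph.D. thesis, University of Michigan, 2015.

\end{thebibliography}

\end{document}
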